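\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BOX}{\rule{2mm}{2mm}\bigskip}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Curves with hyperbolic complement]{A Fatou-Bieberbach domain in
which every algebraic curve has hyperbolic complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\cong\CC^2$ be an attracting basin of a complex H\'enon map.
We show that $\Omega-X$ is complete Kobayashi hyperbolic for every
closed complex curve $X\subseteq\CC^2$ which meets $\Omega$. This
follows from a B\'ezout inequality for Riemann surfaces mapped into the
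set of points with bounded forward orbit. As further consequences, an
explicit entire function of arbitrarily small order defines an embedded
disk in $\CC^2$ with hyperbolic complement, and entire curves in
$\Omega$ satisfy a second main theorem for a single curve, truncated at
level one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The question behind this paper is whether hyperbolicity of the
complement of a curve in a Fatou-Bieberbach domain must be built in by
hand, or is already present in the classical examples.

By the theorem of Abhyankar and Moh \cite{am} and Suzuki \cite{su}, a
polynomially embedded line in $\CC^2$ has complement $\CC\times\CC^*$.
Buzzard and Forn\ae ss \cite{bf} showed that a holomorphically embedded
line or disk can have Kobayashi hyperbolic complement. Given a curve
$X$, they construct a Fatou-Bieberbach domain $\Omega\supseteq X$ with
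$\Omega-X$ hyperbolic. For later developments see \cite{bk,wold} and the
survey \cite{fk}. The domain in \cite{bf} comes from infinitely many
approximations adapted to $X$, and these give no control of growth.

We prove that each of the classical domains works for all curves at
once. A {\em H\'enon map} is a finite composition of maps
$(x,y)\mapsto(p(x)+ay,bx)$, where $p$ is a polynomial of degree at least
$2$ and $ab\neq0$. The basin of an attracting fixed point of such a map
is a Fatou-Bieberbach domain.

\begin{theo}\label{thm:hyp}
Let $\Omega$ be the basin of an attracting fixed point of a H\'enon map,
and let $X$ be any closed subvariety of $\CC^2$ of pure dimension $1$
which meets $\Omega$. Then $\Omega-X$ is complete Kobayashi hyperbolic,
and every nonconstant holomorphic image of $\CC$ in $\Omega$ contains
infinitely many points of $X$.
\end{theo}

Bedford and Smillie \cite{bs2} proved that every algebraic curve meets
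$\Omega$. Theorem~\ref{thm:hyp} says that it even meets every entire
curve in $\Omega$. The simplest quadratic map gives the following
example.

\begin{theo}\label{thm:disk}
Let $0<\delta\leq1/5$, $H(x,y)=(x^2+\delta y,\delta x)$ and
$J(x,y)=(\delta y,\delta x)$. Let
$$(f,h)=\lim_{n\ra\infty}H^{-n}\circ J^n .$$
Then $f$ and $h$ are entire functions of order at most
$\log2/\log(1/\delta)$, and $\{h=0\}$ is a properly embedded disk. The
complement of this disk is complete Kobayashi hyperbolic. So is the
complement of $\{P(f,h)=0\}$ for every nonconstant polynomial $P$.
\end{theo}

In particular, after composition with a nonconstant entire curve, none
of the functions $P(f,h)$ has a Picard exceptional value.

We can also count the intersections. Let $K^+$ be the set of points with
bounded forward orbit under a H\'enon map. It contains all attracting
basins, and its closure in $\PP^2$ has a single point $I$ at infinity.
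For $g:\CC\ra\CC^2$, let $T(r)$ be the Nevanlinna characteristic, and
let $N^{(1)}(r,X)$ be the counting function of $g^{-1}(X)$ without
multiplicities.

\begin{theo}\label{thm:nev}
Let $g:\CC\ra K^+$ be holomorphic and nonconstant. There is a set of
finite logarithmic measure outside of which
$$\lim_{r\ra\infty}\frac{N^{(1)}(r,X)}{T(r)}=\deg X$$
for every algebraic curve $X$ whose closure does not contain $I$.
\end{theo}

All three theorems come from the inequality in theorem~\ref{thm:main}.
There $X$ need not be closed, and may be an arbitrarily small disk. The
curves $X\cap\Omega$ in theorem~\ref{thm:hyp} never contain a copy of
$\CC$, so we do not decide whether an embedded {\em line} with
hyperbolic complement can be defined by a function of finite order.

The closest earlier results are dynamical. Dinh and Sibony \cite{ds}
showed that entire curves in $K^+$ equidistribute to the Green current
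$T^+$. This makes them meet certain open sets, but convergence of
currents does not make them meet a given curve. Dujardin \cite{du2} used
Ahlfors' theory and his results on laminar currents \cite{du1} to find
intersections between entire curves in $K^+$ and entire curves with
bounded backward orbits. We use the same tools. The new step is to
iterate the unknown surface and the fixed curve $X$ together. The
iterates of the surface can all be cut into graphs at a single scale,
and the iterates of $X$ equidistribute uniformly against all the
resulting families of graphs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutting surfaces into graphs}

In this section we show that a surface in $K^+$ with short boundary and
little topology consists mostly of graphs over the squares of a grid,
and that one grid serves for all of its iterates.

For notation, fix a H\'enon map $H$ of degree $d$. Normalize $dd^c$ so
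that $dd^c\log|z|$ is the unit mass at $0\in\CC$, and normalize the
Fubini-Study metric so that a line has area $1$. Let
$$G^\pm=\lim d^{-n}\log^+\|H^{\pm n}\|,\qquad T^\pm=dd^cG^\pm .$$
By a {\em smooth curve} we mean a locally closed, $1$-dimensional,
complex submanifold of $\CC^2$. We need the following facts.

\begin{itemize}
\item[(F1)] $G^\pm$ are continuous and psh, $G^+\circ H=dG^+$, and
$K^+=\{G^+=0\}$. The function $G^+-\log\|z\|$ is bounded near each point
at infinity other than $I$. The maps $H^n$, $n\geq0$, are uniformly
bounded on bounded subsets of $K^+$. Also, $T^+\wedge T^-$ is a
probability measure with compact support in $K^+$. See \cite{bs1,ds}.

\item[(F2)] $T^+$ is the only positive closed $(1,1)$-current of mass
$1$ on $\PP^2$ with support in $K^+\cup\{I\}$. See \cite{fs,ds}.

\item[(F3)] If $X$ is a smooth curve and $\psi\geq0$ is a test function
on $X$, then $d^{-n}H^n_*(\psi[X])\ra cT^-$ on $\CC^2$, where
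$c=\int_X\psi\,dd^cG^+$. See \cite{bs3}.

\item[(F4)] $T^+$ is laminar \cite{bls}. We use only the consequence
that its matrix of densities with respect to its trace measure $\sigma$
has rank one $\sigma$-almost everywhere.
\end{itemize}

By (F4), $T^+$ has a tangent direction $\sigma$-almost everywhere. At
most countably many directions occur with positive measure. Choose
linear coordinates $(\zeta,w)$ such that the fibers of the projection
$\pi(\zeta,w)=\zeta$ have none of these directions and do not pass
through $I$. Let $\lambda$ be the area form of the $\zeta$-plane. Then
$\pi$ is proper on $K^+$, the measure $dd^cG^+$ has mass $1$ on each
fiber of $\pi$, and
\begin{equation}\label{eq:ac}
\sigma\ll T^+\wedge\pi^*\lambda .
\end{equation}

Throughout, $\Sigma$ is a compact, connected Riemann surface with
nonempty smooth boundary, and $b(\Sigma)$ is its first Betti number.
Maps on $\Sigma$ are assumed to be holomorphic in a neighborhood of
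$\Sigma$. For $\phi:\Sigma\ra\CC^2$, let $A(\phi)$ be the Fubini-Study
area of $\phi$ and $L(\phi)$ the Fubini-Study length of
$\phi|\partial\Sigma$, both with multiplicity.

A {\em grid} $\GG$ is the union of the edges obtained by dividing a
square in $\CC$ into $q$ equal open squares $Q$. A {\em simple island}
of a function $F:\Sigma\ra\CC$ is a component of some $F^{-1}(Q)$ which
is relatively compact in the interior of $\Sigma$ and is mapped
biholomorphically onto $Q$. The first lemma is a form of Ahlfors'
islands theorem \cite{ah}. We prove it because we need a version which
ignores the boundary outside the grid.

\begin{lem}\label{lem:islands}
Let $F:\Sigma\ra\CC$ be nonconstant. Suppose that $\GG$ contains no
critical value of $F$, that no vertex lies in $F(\partial\Sigma)$, and
that exactly $M<\infty$ points of $\partial\Sigma$ are mapped to $\GG$.
Let $N$ be the number of preimages of one of the vertices. Then the
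number of simple islands is at least
$$(q-2)N-CM-2b(\Sigma)$$
and at most $qN+CM$, where $C$ depends only on $q$.
\end{lem}

{\bf Proof:} Lift an edge starting from each preimage of one of its
endpoints. At most $M$ of these lifts reach $\partial\Sigma$. We call
the others complete. Since $\GG$ is connected, every vertex has $N+O(M)$
preimages and every edge has $N+O(M)$ complete lifts.

Let $\GG'$ be the graph formed by the preimages of the vertices and the
complete lifts. In $\GG$ the edges outnumber the vertices by $q-1$, so
the first Betti number of $\GG'$ is at least $(q-1)N-O(M)$. Call a
component of $\Sigma-\GG'$ a face if it does not meet $\partial\Sigma$.
The number $s$ of faces is the rank of $H_2(\Sigma,\GG')$, and this
group maps onto the kernel of $H_1(\GG')\ra H_1(\Sigma)$. Hence
$$s\geq(q-1)N-O(M)-b(\Sigma).$$

A point of $F^{-1}(\GG)-\GG'$ is joined to $\partial\Sigma$ by a partial
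lift of an edge which avoids $\GG'$. Thus no face meets $F^{-1}(\GG)$.
Each face is therefore mapped properly onto a component of $\CC-\GG$,
which is a square $Q$ because $F$ is bounded. Points near a vertex have
$N+O(M)$ preimages, so the degrees of all the faces add up to at most
$qN+O(M)$. The same bound applies to the number of simple islands.
Finally, at least $2s-qN-O(M)$ faces have degree $1$. $\BOX$

Choose $\rho>1$ such that $\pi(\supp(T^+\wedge T^-))$ lies in the square
$(-\rho+1,\rho)^2$. Let $r\leq1$ be such that $\rho/r$ is an integer.
For $a\in[0,r]^2$, let $\GG_{r,a}$ be the grid which divides
$a+[-\rho,\rho]^2$ into squares of side $r$. The part of $K^+$ over any
of these squares lies in the compact set
$$E=K^+\cap\pi^{-1}([-\rho,\rho+1]^2).$$

Given such a grid, let $U$ be the union of the sets $\pi^{-1}(Q)$. Let
$\Gamma_Q$ be the set of holomorphic functions $\gamma:Q\ra\CC$ with
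graph in $K^+$, and let $\Gamma$ be the disjoint union of the
$\Gamma_Q$. We identify a function with its graph. By Montel's theorem,
$\Gamma$ is a compact metrizable space under locally uniform
convergence. A finite positive measure $\nu$ on $\Gamma$ defines a
positive closed current
$$S_\nu=\int_\Gamma[\gamma]\,d\nu(\gamma)$$
on $U$. We say that $\nu$ is {\em large} if $S_\nu\leq T^+$ on $U$ and
$\nu(\Gamma)\geq q-2$. Note that the first condition forces
$\nu(\Gamma_Q)\leq1$ for each $Q$.

The use of islands to build such currents goes back to \cite{bls}; see
also \cite{dt}.

\begin{lem}\label{lem:limit}
Let $\phi_k:\Sigma_k\ra K^+$ have areas $A_k>0$, with
$$\sum_k\frac{L(\phi_k)+b(\Sigma_k)}{A_k}<\infty .$$
Fix $r$. For almost every $a$, the grid $\GG_{r,a}$ has the following
property for every $n\geq0$. Let $\nu_{n,k}$ be the measure on $\Gamma$
which puts mass $d^n/A_k$ at the graph $H^n\phi_k(D)$ for each simple
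island $D$ of $\pi H^n\phi_k$. Then a subsequence of $\{\nu_{n,k}\}_k$
converges weakly to a large measure $\nu_n$.
\end{lem}

{\bf Proof:} By Stokes' theorem, every limit of the currents
$A_k^{-1}(\phi_k)_*[\Sigma_k]$ on $\PP^2$ is closed. By (F2), these
currents converge to $T^+$. Fix $n$ and let $B_k=d^{-n}A_k$. Since
$H_*T^+=d^{-1}T^+$, we have
\begin{equation}\label{eq:conv}
B_k^{-1}(H^n\phi_k)_*[\Sigma_k]\ra T^+\quad\text{on }\CC^2 .
\end{equation}
Let $F_k=\pi H^n\phi_k$, and let $N_k(\zeta)$ be the number of preimages
of $\zeta$ under $F_k$. Since $\pi$ is proper on $K^+$,
\eqref{eq:conv} shows that $N_k/B_k\ra1$ as distributions. In
particular, $F_k$ is nonconstant for large $k$.

The part of $\partial\Sigma_k$ which $F_k$ maps into a given disk is
mapped by $\phi_k$ into a compact subset of $\CC^2$ independent of $k$.
Hence the length of $F_k|\partial\Sigma_k$ in that disk is
$O(L(\phi_k))$. This has two consequences.

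First, $N_k$ is the winding number of $F_k|\partial\Sigma_k$, so its
total variation in the disk is $O(L(\phi_k))$. By the Poincar\'e
inequality, the $L^1$ distance from $N_k/B_k$ to its mean on the disk is
summable in $k$. Thus $N_k/B_k\ra1$ almost everywhere.

Second, let $M_k(a)$ be the number of points of $\partial\Sigma_k$
mapped to $\GG_{r,a}$. The integral of $M_k(a)$ in $a$ is
$O(L(\phi_k))$, so $M_k(a)/B_k\ra0$ for almost every $a$.

The conditions on critical values and vertices in
lemma~\ref{lem:islands} also hold for almost every $a$ and all large
$k$. That lemma shows that the masses $\nu_{n,k}(\Gamma)$ are bounded
and have lower limit at least $q-2$. Since the islands are disjoint,
\eqref{eq:conv} gives $S_\nu\leq T^+$ for every limit $\nu$. We have
discarded one null set of $a$ for each $n$, so almost every $a$ works
for all $n$. $\BOX$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
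\section{Intersection of graphs with the iterates of a curve}

We next show that the graphs of a large measure have nearly the expected
number of intersections with $H^n(X)$, uniformly in the measure.

For $\nu$ large, define a potential of $S_\nu$ on $U$ by
$$u_\nu(\zeta,w)=\int_{\Gamma_Q}\log|w-\gamma(\zeta)|\,d\nu(\gamma),
\qquad\zeta\in Q .$$
Since $S_\nu\leq T^+$, there is a psh function $v_\nu$ on $U$ with
\begin{equation}\label{eq:sum}
u_\nu+v_\nu=G^+ .
\end{equation}
Both terms are upper semicontinuous and their sum is continuous, so both
are finite and continuous. In particular, the graphs through any given
point form a $\nu$-null set, and $\nu$ has no atoms. This observation
and the treatment of tangencies in the next lemma are adapted from
\cite{bls}.

\begin{lem}\label{lem:count}
Let $\nu$ be large, let $Y$ be a smooth curve, and let $\beta\geq0$ be a
test function on $Y\cap U$. Let
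$N_\beta(\gamma)=\sum_{p\in\gamma\cap Y}\beta(p)$, each point being
counted once. If finitely supported positive measures $\nu_k$ converge
weakly to $\nu$, then
$$\liminf_{k\ra\infty}\int N_\beta\,d\nu_k\geq\int_Y\beta\,dd^cu_\nu .$$
\end{lem}

{\bf Proof:} Almost every $\gamma$ avoids a fixed countable dense subset
of $Y$, and so meets $Y$ only in isolated points. At such a $\gamma$,
the function $N_\beta$ is lower semicontinuous by Hurwitz's theorem.
Hence the left side is at least $\int N_\beta\,d\nu$. By Fubini's
theorem and the Poincar\'e-Lelong formula, the right side is the same
integral with the points counted with multiplicity. Since $\nu$ has no
atoms, it suffices to show that only countably many graphs in
$\supp\nu$ are tangent to $Y$.

We claim first that distinct graphs in $\supp\nu$ are disjoint. Let
$\gamma_0\in\Gamma_Q\cap\supp\nu$. On $\gamma_0$ we have $G^+=0$, so
$u_\nu$ is harmonic there by \eqref{eq:sum}. By Fubini's theorem again,
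$\gamma-\gamma_0$ has no zero for almost every $\gamma\in\Gamma_Q$. The
set of $\gamma$ for which $\gamma-\gamma_0$ has an isolated zero is
open, so it misses $\supp\nu$. This proves the claim.

Now let $\gamma_0\in\supp\nu$ be tangent to $Y$ at $p$. Suppose that
graphs $\gamma_j\neq\gamma_0$ in $\supp\nu$ converge to $\gamma_0$ and
are tangent to $Y$ at points $p_j\ra p$. Let $\zeta_j=\pi(p_j)$ and
$\zeta_0=\pi(p)$. Near $p$, write $Y$ as the graph of $\gamma_0+e$,
where $e(\zeta_0)=0$. The functions $e_j=\gamma_j-\gamma_0$ have no
zeros and tend to $0$. Harnack's inequality for $-\log|e_j|$ gives
$$|e_j'/e_j|\leq C\log(1/|e_j|)$$
near $\zeta_0$, for large $j$. At $\zeta_j$, the functions $e$ and $e_j$
have the same nonzero value and the same derivative. So $e$ has a zero
of finite order at $\zeta_0$, and we get
$|\zeta_j-\zeta_0|^{-1}\leq C'\log(1/|\zeta_j-\zeta_0|)$. This is
impossible for large $j$.

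Thus $\gamma$ is locally constant on the set of pairs $(\gamma,p)$ for
which $\gamma\in\supp\nu$ is tangent to $Y$ at $p$. This set is second
countable, so only countably many $\gamma$ occur. $\BOX$

The following estimate is a version, for a single projection, of the
argument of Dujardin in \cite{du1}. What matters here is that $r$ does
not depend on $\nu$.

\begin{lem}\label{lem:mass}
Let $\eps>0$. There exist $r$ and a set of $a\in[0,r]^2$ of positive
measure, and for each such $a$ a test function $0\leq\chi\leq1$ on $U$,
such that
$$\int\chi\,S_\nu\wedge T^-\geq1-3\eps$$
for every large measure $\nu$ associated to $\GG_{r,a}$.
\end{lem}

{\bf Proof:} Choose a test function $0\leq\chi_0\leq1$ on the open unit
square with integral greater than $1-\eps$. Choose a test function
$0\leq\theta\leq1$ on $\CC^2$ equal to $1$ near $E$. Given $r$ and $a$,
rescale $\chi_0$ to each square of the grid, compose with $\pi$, and
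multiply by $\theta$. Call the result $\chi$. Averaging in $a$ shows
that, for every $r$,
\begin{equation}\label{eq:mu}
\int\chi\,T^+\wedge T^-\geq1-\eps
\end{equation}
for a set of $a$ of positive measure. Near $E$, the form $dd^c\chi$ is a
multiple of $\pi^*\lambda$ with coefficient bounded by $C_0r^{-2}$,
where $C_0$ depends only on $\chi_0$.

Let $\nu$ be large and let $R=T^+-S_\nu$. This is a positive closed
current on $U$ which is carried by $E$, and
\begin{equation}\label{eq:defect}
\int_UR\wedge\pi^*\lambda=\sum_Q(1-\nu(\Gamma_Q))\,r^2\leq2r^2 .
\end{equation}
Since $0\leq R\leq T^+$, (F4) implies that $R=\tau T^+$ for a measurable
function $0\leq\tau\leq1$. It follows from \eqref{eq:ac} and
\eqref{eq:defect} that the mass $\|R\|=\int_{E\cap U}\tau\,d\sigma$
tends to $0$ with $r$, uniformly in $a$ and $\nu$.

Choose a smooth function $g$ on $\CC^2$, independent of $r$, with
$|G^--g|\leq\eps/(2C_0)$ on $E$. Then
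\begin{align*}
\int\chi\,R\wedge T^-
&=\int(G^--g)\,dd^c\chi\wedge R+\int\chi\,dd^cg\wedge R\\
&\leq\eps+C_g\|R\| ,
\end{align*}
where $C_g$ depends only on $g$ and $E$. For small $r$ this is at most
$2\eps$. Subtracting from \eqref{eq:mu} gives the lemma. $\BOX$

In the last lemma the measure is allowed to change with the iterate.

\begin{lem}\label{lem:uniform}
Fix a grid and a test function $\chi$ on $U$. Let $X$, $\psi$ and $c$ be
as in {\rm(F3)}. Then for any sequence of large measures $\nu_n$,
$$d^{-n}\int_X\psi\,(\chi\circ H^n)\,dd^c(u_{\nu_n}\circ H^n)
-c\int\chi\,S_{\nu_n}\wedge T^-\ra0 .$$
\end{lem}

{\bf Proof:} For $u$ continuous on $\supp\chi$, let
\begin{align*}
\Lambda_n(u)&=d^{-n}\int_X(u\circ H^n)\,
dd^c\bigl(\psi\cdot(\chi\circ H^n)\bigr),\\
\Lambda(u)&=c\int u\,dd^c\chi\wedge T^- .
\end{align*}
After integration by parts, the assertion is that
$(\Lambda_n-\Lambda)(u_{\nu_n})\ra0$.

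Expand $dd^c(\psi\cdot(\chi\circ H^n))$ and apply the Cauchy-Schwarz
inequality to the mixed terms. This bounds its total variation on $X$ by
$C(1+\alpha_n)$, where $\alpha_n$ is the area of
$H^n(\supp\psi)\cap\supp\chi$. By (F3), applied to a test function which
is $1$ on $\supp\psi$, we have $\alpha_n=O(d^n)$. Hence the functionals
$\Lambda_n$ have bounded norm. If $u$ is smooth, then (F3) gives
$$\Lambda_n(u)=\bigl\langle d^{-n}H^n_*(\psi[X]),\chi\,dd^cu\bigr\rangle
\ra\Lambda(u).$$
It follows that $\Lambda_n\ra\Lambda$ uniformly on compact subsets of
$C(\supp\chi)$.

It remains to show that the functions $u_\nu$, for $\nu$ large, form a
relatively compact subset of $C(\supp\chi)$. Any sequence of large
measures has a subsequence $\nu_j$ which converges weakly to a measure
$\nu$, and $\nu$ is large. Then $u_{\nu_j}\ra u_\nu$ in $L^1_{loc}(U)$,
and by \eqref{eq:sum} also $v_{\nu_j}\ra v_\nu$. Both limits are
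continuous. So for any $\eta>0$, Hartogs' lemma gives
$$u_{\nu_j}\leq u_\nu+\eta,\qquad v_{\nu_j}\leq v_\nu+\eta$$
on $\supp\chi$ for large $j$. By \eqref{eq:sum}, the second inequality
says that $u_{\nu_j}\geq u_\nu-\eta$. Thus the convergence is uniform.
$\BOX$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

For a smooth curve $X$, let
$$m(X)=\int_Xdd^cG^+\in[0,\infty].$$
For a singular curve, we define $m(X)$ using the regular part.

\begin{theo}\label{thm:main}
Let $X$ be a smooth curve and let $0<m<m(X)$. There is a constant $C$
such that every holomorphic map $\phi:\Sigma\ra K^+$ satisfies
$$\#\,\phi^{-1}(X)\geq mA(\phi)-C\bigl(L(\phi)+b(\Sigma)\bigr),$$
where points are counted without multiplicity. Moreover, the
Fubini-Study norm of $\phi'(0)$ is uniformly bounded over all
holomorphic maps $\phi$ from the unit disk $\Delta$ into $K^+-X$.
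\end{theo}

\begin{remark}
By the minimum principle, $m(X)>0$ for any disk $X$, however small,
which meets both $K^+$ and its complement.
\end{remark}

{\bf Proof:} Suppose that no such $C$ exists. Then there are maps
$\phi_k:\Sigma_k\ra K^+$, with areas $A_k$, such that
\begin{equation}\label{eq:fail}
\#\,\phi_k^{-1}(X)<mA_k-2^k\bigl(L(\phi_k)+b(\Sigma_k)\bigr).
\end{equation}
The left side is nonnegative, so these maps satisfy the hypothesis of
lemma~\ref{lem:limit}.

Choose a test function $0\leq\psi\leq1$ on $X$ with
$c=\int_X\psi\,dd^cG^+>m$, and then $\eps>0$ with $c(1-3\eps)-\eps>m$.
Take $r$ from lemma~\ref{lem:mass}. Take $a$ for which both
lemma~\ref{lem:mass} and lemma~\ref{lem:limit} hold. We obtain a single
function $\chi$, and a large measure $\nu_n$ for every $n$. By
lemmas~\ref{lem:mass} and~\ref{lem:uniform}, we can now fix $n$ such
that
\begin{equation}\label{eq:big}
d^{-n}\int_Y\beta\,dd^cu_{\nu_n}\geq c(1-3\eps)-\eps>m,
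\end{equation}
where $Y=H^n(X)$ and $\beta=(\psi\circ H^{-n})\chi$.

Let $D$ be a simple island of $\pi H^n\phi_k$. Each point of
$H^n\phi_k(D)\cap Y$ is the image of a point of $D\cap\phi_k^{-1}(X)$.
Since the islands are disjoint and $\beta\leq1$,
$$\frac{\#\,\phi_k^{-1}(X)}{A_k}\geq d^{-n}\int N_\beta\,d\nu_{n,k}.$$
Let $k\ra\infty$ along a subsequence for which $\nu_{n,k}\ra\nu_n$. By
lemma~\ref{lem:count} and \eqref{eq:big}, the right side is eventually
greater than $m$. This contradicts \eqref{eq:fail} and proves the
inequality.

\bigskip
Next let $\phi:\Delta\ra K^+-X$ be nonconstant. Write $A(t)$ and $L(t)$
for the area and boundary length of its restriction to $|z|\leq t$. The
Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:la}
L(t)^2\leq C_1\,tA'(t),
\end{equation}
with $C_1$ an absolute constant. We have just shown that
$mA(t)\leq CL(t)$. Hence $A'/A^2\geq\kappa/t$, with $\kappa>0$
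independent of $\phi$. Integration from $t$ to $1$ gives
$1/A(t)\geq\kappa\log(1/t)$. So $A(t_0)\leq1/2$ for some $t_0>0$
independent of $\phi$.

If the norms of $\phi'(0)$ were unbounded, Brody's reparametrization
lemma on $|z|<t_0$ would give a nonconstant map $\CC\ra\PP^2$ of area at
most $1/2$. But an entire curve of finite area is rational, and has area
at least $1$ unless it is constant. $\BOX$

We now deduce the theorems in section 1. Note first that $K^+$ contains
no closed, $1$-dimensional subvariety $Z$ of $\CC^2$. Otherwise
$Z\cup\{I\}$ would be algebraic, by the theorems of Remmert-Stein and
Chow. Then $T^+$ would be a multiple of $[Z]$ by (F2), whereas $G^+$ is
continuous.

\bigskip
{\bf Proof of theorem~\ref{thm:hyp}:} If $m(X)=0$, then $G^+$ is
harmonic on the normalization of $X$. It is nonnegative and vanishes on
$X\cap\Omega$, so a component of $X$ lies in $K^+$, which is impossible.
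Thus $m(X)>0$.

Removing finitely many points from $X$ does not change $m(X)$. By the
derivative bound in theorem~\ref{thm:main}, a nonconstant entire curve
in $\Omega$ must meet what remains. So it contains infinitely many
points of $X$.

Let $V=\Omega-X$. The same bound shows that the Kobayashi-Royden metric
of $V$ dominates a multiple of the Fubini-Study metric. Hence $V$ is
hyperbolic. If $V$ is not complete, there is a path $\eta$ of finite
Kobayashi length which leaves every compact subset of $V$. It has finite
Fubini-Study length, so it converges to a point $p\in\PP^2-V$.

Let $W$ be a small neighborhood of $p$ in $\PP^2$. The maps
$\Delta\ra V$ are equicontinuous in the Fubini-Study metric. Those with
center close to $p$ therefore send a fixed smaller disk into $W$. It
follows that a tail of $\eta$ has finite length in the Kobayashi metric
of $V\cap W$.

Suppose that $p=I$ or $p\in X$. Then there is a bounded holomorphic
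function without zeros on $V\cap W$ which tends to $0$ along $\eta$. We
may take $1/\pi$ in the first case and a local defining function of $X$
in the second. This contradicts the completeness of the punctured disk.

The remaining case is $p\in\CC^2-\Omega$. By (F1), the maps $H^n$ are
uniformly bounded on $V\cap W$. By the Schwarz lemma, for any $\eps>0$
there is a tail of $\eta$ whose image under every $H^n$ has Euclidean
length less than $\eps$. The orbit of the first point of this tail
converges to the fixed point, so $H^n(p)$ is within $2\eps$ of the fixed
point for large $n$. For small $\eps$ this gives $p\in\Omega$, a
contradiction. $\BOX$

{\bf Proof of theorem~\ref{thm:disk}:} Let $\Omega$ be the basin of $0$.
The derivative $J$ of $H$ at $0$ is $\delta$ times an isometry. Hence
$J^{-n}H^n$ converges to a biholomorphism from $\Omega$ onto $\CC^2$
\cite[theorem 9.1]{rr}. Its inverse $\Psi$ is tangent to the identity at
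$0$, equals $\lim H^{-n}J^n=(f,h)$, and satisfies $\Psi=H^{-n}\Psi J^n$.
Since $H^{-1}$ is quadratic, $\log^+\|\Psi(z)\|\leq C2^n$ for
$\|z\|\leq\delta^{-n}$. This is the bound on the order.

The curve $\{P=0\}$ meets $\Omega$ by \cite{bs2}, so
theorem~\ref{thm:hyp} gives the statements about hyperbolicity.

It remains to show that $D=\{t:(t,0)\in\Omega\}$ is biholomorphic to the
disk. For small $\delta$ this follows from the work of Hubbard and
Oberste-Vorth \cite{ho}; we give a direct argument. Write
$H^n(t,0)=(x_n(t),\delta x_{n-1}(t))$, so that
$$x_{-1}=0,\qquad x_0=t,\qquad x_{n+1}=x_n^2+\delta^2x_{n-1}.$$
The bidisk $B=\{|x|<1/2,\ |y|<1/2\}$ is forward invariant and lies in
$\Omega$. The region $\{|x|\geq2,\ |y|\leq|x|\}$ is also forward
invariant. Hence $|x_n|<2$ implies $|x_j|<2$ for all $j<n$. It follows
that
$$D_n:=\{t:|x_n(t)|<1/2\}=\{t:H^n(t,0)\in B\},$$
and that these sets increase to $D\subseteq\{|t|<2\}$.

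Suppose that $|x_n(t)|=1/2$. Then $1/2\leq|x_j(t)|<2$ for
$0\leq j\leq n$. For $j<n$ we get $|x_j|^2\geq1/2-2\delta^2$, and so
$2|x_j|>1+\delta^2$. From $x_{j+1}'=2x_jx_j'+\delta^2x_{j-1}'$ we obtain
inductively $|x_{j+1}'|\geq|x_j'|\geq1$. Thus $x_n$ has no critical
value of modulus $1/2$.

This holds for all $\delta\in[0,1/5]$. The polynomial $x_n$ is monic of
degree $2^n$, and equals $t^{2^n}$ when $\delta=0$. By continuity, all
$2^n-1$ of its critical points lie in $D_n$. The components of $D_n$ are
simply connected by the maximum principle, so the Riemann-Hurwitz
formula shows that there is only one. Therefore $D$ is a bounded, simply
connected domain, and $\{h=0\}=\Psi^{-1}(D\times\{0\})$ is a properly
embedded disk. $\BOX$

{\bf Proof of theorem~\ref{thm:nev}:} Let $A(t)$ and $L(t)$ be the area
and boundary length of $g$ on $|z|\leq t$. We may take
$T(r)=\int_1^rA(t)\,dt/t$. By \eqref{eq:la} and the Cauchy-Schwarz
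inequality,
$$\int_1^rL(t)\,\frac{dt}{t}\leq
\Bigl(C_1\,T(r)\log\frac{A(r)}{A(1)}\Bigr)^{1/2}.$$
The set of $r\geq2$ where $A(r)=rT'(r)$ exceeds $T(r)^2$ has finite
logarithmic measure. Outside this set, the right side is $o(T(r))$.

If $I\notin\ol X$, then $G^+=\log^+\|z\|+O(1)$ on $X$ by (F1), so
$m(X)=\deg X$. Apply theorem~\ref{thm:main} on $|z|\leq t$ and integrate
against $dt/t$. For every $m<\deg X$ we get
$$N^{(1)}(r,X)\geq mT(r)-o(T(r))$$
outside the exceptional set.

The image of $g$ is not contained in $X$, since its closure would then
be a component of $X$ lying in $K^+$. So the first main theorem gives
$N^{(1)}(r,X)\leq(\deg X)\,T(r)+O(1)$. $\BOX$

Note that this upper bound shows that $m(X)$ cannot be replaced by a
larger number in theorem~\ref{thm:main} for these curves.

Finally, with $\Psi$ as above, the maps $\Psi_s(z)=s\Psi(z/s)$
parametrize basins of H\'enon maps and tend to the identity as
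$s\ra\infty$. Hence every entire function on $\CC^2$ is a locally
uniform limit of functions $P\circ\Psi_s$ of arbitrarily small order,
all of whose level sets have complete hyperbolic complement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{am} S. S. Abhyankar and T. T. Moh, {\em Embeddings of the line
in the plane}, J. Reine Angew. Math. 276 (1975).

\bibitem{ah} L. Ahlfors, {\em Zur Theorie der
\"Uberlagerungsfl\"achen}, Acta Math. 65 (1935).

\bibitem{bls} E. Bedford, M. Lyubich and J. Smillie, {\em Polynomial
diffeomorphisms of $\CC^2$. IV: The measure of maximal entropy and
laminar currents}, Invent. Math. 112 (1993).

\bibitem{bs1} E. Bedford and J. Smillie, {\em Polynomial diffeomorphisms
of $\CC^2$: currents, equilibrium measure and hyperbolicity}, Invent.
Math. 103 (1991).

\bibitem{bs2} E. Bedford and J. Smillie, {\em Polynomial diffeomorphisms
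of $\CC^2$. II: Stable manifolds and recurrence}, J. Amer. Math. Soc. 4
(1991).

\bibitem{bs3} E. Bedford and J. Smillie, {\em Polynomial diffeomorphisms
of $\CC^2$. III: Ergodicity, exponents and entropy of the equilibrium
measure}, Math. Ann. 294 (1992).

\bibitem{bk} S. Borell and F. Kutzschebauch, {\em Non-equivalent
embeddings into complex Euclidean spaces}, Internat. J. Math. 17 (2006).

\bibitem{bf} G. T. Buzzard and J. E. Forn\ae ss, {\em An embedding of
$\CC$ in $\CC^2$ with hyperbolic complement}, Math. Ann. 306 (1996).

\bibitem{dt} H. De Th\'elin, {\em Sur la laminarit\'e de certains
courants}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{ds} T.-C. Dinh and N. Sibony, {\em Rigidity of Julia sets for
H\'enon type maps}, J. Mod. Dyn. 8 (2014).

\bibitem{du1} R. Dujardin, {\em Sur l'intersection des courants
laminaires}, Publ. Mat. 48 (2004).

\bibitem{du2} R. Dujardin, {\em A closing lemma for polynomial
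automorphisms of $\CC^2$}, Ast\'erisque 415 (2020).

\bibitem{fs} J. E. Forn\ae ss and N. Sibony, {\em Complex dynamics in
higher dimensions}, in Complex Potential Theory (Montreal, 1993),
Kluwer, 1994.

\bibitem{fk} F. Forstneri\v c and F. Kutzschebauch, {\em The first
thirty years of Anders\'en-Lempert theory}, Anal. Math. 48 (2022).

\bibitem{ho} J. H. Hubbard and R. W. Oberste-Vorth, {\em H\'enon
mappings in the complex domain II}, in Real and Complex Dynamical
Systems, Kluwer, 1995.

\bibitem{rr} J.-P. Rosay and W. Rudin, {\em Holomorphic maps from
$\CC^n$ to $\CC^n$}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem{su} M. Suzuki, {\em Propri\'et\'es topologiques des polyn\^omes
de deux variables complexes, et automorphismes alg\'ebriques de l'espace
$\CC^2$}, J. Math. Soc. Japan 26 (1974).

\bibitem{wold} E. F. Wold, {\em Fatou-Bieberbach domains}, Internat. J.
Math. 16 (2005).

\end{thebibliography}

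\end{document}
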